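# A short proof that the weak Haagerup constant is multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet proved that $\Lambda_{\mathrm{WH}}(G\times H)=\Lambda_{\mathrm{WH}}(G)\Lambda_{\mathrm{WH}}(H)$ for all locally compact groups $G$ and $H$, answering a question of Knudby. We give a short proof that uses only finite matrices and one application of the Hahn–Banach theorem. It needs no predual, no weak\* topology and no integration.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group. Its *weak Haagerup constant* $\Lambda(G)=\Lambda_{\mathrm{WH}}(G)$ is the infimum of the numbers $r>0$ for which some net of Herz–Schur multipliers in $C_0(G)$, all of Herz–Schur norm at most $r$, converges to $1$ uniformly on compact sets [Kn, Definition 4.1]. The infimum of the empty set is $\infty$.

**Theorem** (Arhancet [A, Theorem 1.1]). *For all locally compact groups $G$ and $H$,*
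$$\Lambda(G\times H)=\Lambda(G)\,\Lambda(H)\qquad\text{in }[1,\infty].$$

**Previous results.** Cowling and Haagerup proved the analogous formula for the weak amenability constant [CH, Corollary 1.5]. For $\Lambda$, Knudby proved the inequality $\le$ and asked whether equality holds [Kn, Proposition 5.5 and Remark 5.6].

To my knowledge, the only previous proof of $\ge$ is Arhancet's. It starts from the De Cannière–Haagerup predual $Q(G)$ of the space of Herz–Schur multipliers, and from Knudby's weak\* characterization of $\Lambda(G)$ [Kn, Proposition 4.2], which rests on smoothing by convolution. The bipolar theorem and a density argument give a polar formula for $\Lambda(G)$ in terms of an auxiliary seminorm $p_G$. A slice estimate and Fubini's theorem give $p_{G\times H}(f\otimes g)=p_G(f)p_H(g)$. The polar formula is then applied to each of $G$, $H$ and $G\times H$, and infinite constants are treated separately.

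**What is new.** The contribution of this note is a simpler proof, based on two changes.

1. *We separate in the topology that defines $\Lambda$*, namely uniform convergence on compact sets. The hypothesis of the Hahn–Banach theorem then holds by definition, and the separating functional automatically has compact support. This removes the predual, the weak\* characterization and the density argument.

2. *We separate on one factor only.* For $c<\Lambda(G)$, the functional turns an approximating net on $G\times H$ directly into an approximating net on $H$, and divides its norm bound by $c$. This removes the seminorms $p_G$, their product formula, the polar formula and the separate infinite case. The functional is only ever interchanged with finite sums, so Haar measure and Fubini's theorem are not needed either.

**What is borrowed.** Slicing a multiplier on $G\times H$ and estimating the slice with Kronecker products are taken from [A, Section 4]. Inequality (3) below is the estimate of [A, Lemma 4.1]. We prove it in one display by tensoring norming functionals, a device familiar from product theorems for the Schur multiplier norm (see [LSS]). Hahn–Banach duality is also the established tool for product formulas for Cowling–Haagerup constants; see [BO, Theorem 12.3.13] and [Kr]. No result of [A] is assumed.

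## 2. Setting

For a function $u\colon G\to\mathbb C$, put
$$\|u\|=\sup\,\bigl\|\,[\,a_{ij}\,u(s_j^{-1}s_i)\,]_{i,j}\,\bigr\|_{\mathrm{op}}. \tag{1}$$
The supremum is over all finite families $(s_i)$ in $G$, with repetitions allowed, and all complex matrices $a=[a_{ij}]$ with $\|a\|_{\mathrm{op}}\le1$. The Herz–Schur multipliers are the continuous functions with $\|u\|<\infty$, and $\|u\|$ is their Herz–Schur norm. This is the standard finite-matrix form of the definition [Kn, Proposition 3.1(1)–(2)], and it is all we use about multipliers.

Let $C(G)$ be the locally convex space of all continuous functions $G\to\mathbb C$, with the topology of uniform convergence on compact sets. For $r>0$, put
$$U_r(G)=\{u\in C_0(G):\|u\|\le r\}.$$
This set is convex and balanced. With closures taken in $C(G)$, the definition of $\Lambda$ reads
$$\Lambda(G)=\inf\{r>0: 1\in\overline{U_r(G)}\}.$$
Since $|u(e)|\le\|u\|$, we have $\Lambda(G)\ge1$.

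We use the following form of the Hahn–Banach theorem [R, Theorem 3.7, after rescaling].

> If $U$ is a nonempty convex balanced subset of a locally convex space and $x\notin\overline U$, then there is a continuous linear functional $\varphi$ with $\varphi(x)=1$ and $|\varphi|\le1$ on $U$.

## 3. Proof of the theorem

### A product of tests is a test

A *test* on $G$ is a functional of the form
$$\sigma(u)=\sum_{i,j}\eta_i\,a_{ij}\,\xi_j\;u(s_j^{-1}s_i),$$
where $(s_i)$ and $a$ are as in (1), and $\xi,\eta$ are Euclidean unit vectors. Writing the operator norm in (1) as a supremum of matrix coefficients gives
$$\|u\|=\sup\{|\sigma(u)|:\sigma\text{ is a test on }G\}. \tag{2}$$

Let $\tau$ be a test on $H$, with data $(t_k),b,\xi',\eta'$. For $w\colon G\times H\to\mathbb C$, define $w^\tau\colon G\to\mathbb C$ by $w^\tau(s)=\tau(w(s,\cdot))$. For $\sigma$ as above,
$$\sigma(w^\tau)=\sum_{(i,k),(j,l)}(\eta_i\eta'_k)\,(a_{ij}b_{kl})\,(\xi_j\xi'_l)\;w\bigl((s_j,t_l)^{-1}(s_i,t_k)\bigr).$$
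The right side is a test on $G\times H$ applied to $w$, because $\|a\otimes b\|_{\mathrm{op}}\le1$ and $\xi\otimes\xi'$, $\eta\otimes\eta'$ are unit vectors. By (2),
$$\|w^\tau\|\le\|w\|. \tag{3}$$

### The inequality $\Lambda(G\times H)\ge\Lambda(G)\Lambda(H)$

Let $(w_\alpha)$ be a net in some $U_r(G\times H)$ that converges to $1$. If there is no such net for any $r$, there is nothing to prove. Let $0<c<\Lambda(G)$. We show that $\Lambda(H)\le r/c$.

Since $1\notin\overline{U_c(G)}$, there is a continuous linear functional $\varphi$ on $C(G)$ with
$$\varphi(1)=1\qquad\text{and}\qquad|\varphi|\le1\ \text{ on }U_c(G). \tag{4}$$
Continuity means that, for some compact set $K\subseteq G$ and some $M<\infty$,
$$|\varphi(f)|\le M\sup_K|f|\qquad\text{for all }f\in C(G). \tag{5}$$
Define
$$v_\alpha(t)=\varphi\bigl(w_\alpha(\cdot,t)\bigr),\qquad t\in H.$$
We check three properties.

* **$v_\alpha\in C_0(H)$.** The map $t\mapsto w_\alpha(\cdot,t)|_K$ is continuous for the supremum norm, because $w_\alpha$ is continuous and $K$ is compact. Its norm is at most $\varepsilon$ outside the projection to $H$ of the compact set $\{|w_\alpha|\ge\varepsilon\}$. Now apply (5).

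* **$v_\alpha\to1$.** For compact $L\subseteq H$, the equality $\varphi(1)=1$ and (5) give
$$\sup_L|v_\alpha-1|\le M\sup_{K\times L}|w_\alpha-1|\longrightarrow0.$$

* **$\|v_\alpha\|\le r/c$.** Let $\tau$ be a test on $H$. It is a finite linear combination of point evaluations, and $w_\alpha^\tau$ is the same combination of the functions $w_\alpha(\cdot,t)\in C_0(G)$. Hence $w_\alpha^\tau\in C_0(G)$ and $\tau(v_\alpha)=\varphi(w_\alpha^\tau)$. By (3), we have $\frac cr\,w_\alpha^\tau\in U_c(G)$. So (4) gives
$$|\tau(v_\alpha)|=|\varphi(w_\alpha^\tau)|\le r/c.$$
Now apply (2).

Thus $(v_\alpha)$ is a net in $U_{r/c}(H)$ converging to $1$, and so $c\,\Lambda(H)\le r$. Taking the supremum over $c$ and the infimum over $r$ proves the inequality. Neither $\Lambda(G)$ nor $\Lambda(H)$ was assumed finite.

### The inequality $\Lambda(G\times H)\le\Lambda(G)\Lambda(H)$

This is Knudby's inequality, and we include a proof for completeness. For $u\in U_p(G)$ and $v\in U_q(H)$, the function $(u\otimes v)(s,t)=u(s)v(t)$ lies in $C_0(G\times H)$. Given a finite family $(s_i,t_i)$ in $G\times H$ and a matrix with $\|a\|_{\mathrm{op}}\le1$, two applications of (1) give
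$$\bigl\|[\,a_{ij}\,u(s_j^{-1}s_i)\,v(t_j^{-1}t_i)\,]\bigr\|_{\mathrm{op}}\le p\,\bigl\|[\,a_{ij}\,v(t_j^{-1}t_i)\,]\bigr\|_{\mathrm{op}}\le pq.$$
So $u\otimes v\in U_{pq}(G\times H)$.

If $u_\alpha\to1$ and $v_\beta\to1$ uniformly on compact sets, then so does $u_\alpha\otimes v_\beta$, since every compact subset of $G\times H$ lies in a product of compact sets. Therefore $\Lambda(G\times H)\le pq$ whenever $1\in\overline{U_p(G)}$ and $1\in\overline{U_q(H)}$. Taking infima completes the proof. $\blacksquare$

**Remark.** Replacing $C_0$ by $C_c$ in the definition of $U_r$ gives the weak amenability constant. The proof carries over: slices and tensor products of compactly supported functions have compact support, and $v_\alpha$ vanishes outside the projection of $\operatorname{supp}w_\alpha$ to $H$. So the same argument also proves the Cowling–Haagerup product formula.
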